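\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[Coherent distributions on the cube]{Coherent distributions on the cube \\ -- exact moments of the spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_1,\dots,X_n$ be the conditional probabilities of one event $E$ with respect to $n$ arbitrary $\sigma$-fields, and let $R=\max_{i,j}|X_i-X_j|$. We find the least upper bound for $\E R^\alpha$ for every $n\ge2$ and every $\alpha>0$; earlier work had settled the cases $n=2$ and $\alpha=1$. For $\alpha\ge3$ we also solve the problem when $\PP(E)$ is prescribed, which is new already for two variables. In particular, for all $n\ge 2$ and $p\in(0,1)$,
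$$\lim_{\alpha\to\infty}\alpha\cdot\Big(\sup_{\PP(E)=p}\E R^\alpha\Big)=\frac ne.$$
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. A random vector $X=(X_1,\dots,X_n)$ is \emph{coherent}, in the terminology of \cite{DDM}, if there are an event $E$ and $\sigma$-fields $\mathcal G_1,\dots,\mathcal G_n$ such that
$$X_i=\PP(E|\mathcal G_i)\quad\text{almost surely},\qquad i=1,\dots,n.$$
We write $\mathcal C^n$ for the class of such vectors, on arbitrary probability spaces, and $\mathcal C^n_p$ for the subclass with $\PP(E)=p$. One may think of $n$ experts who share the prior $p$ for the event $E$ and then update it using different information. The model appears in the theory of forecast aggregation \cite{DDM} and in Bayesian persuasion \cite{ABS, ABST}, and a basic question is how far apart the resulting opinions can be \cite{BPal, BPit, DP}. We measure the disagreement by the spread $R=\max_{i,j}|X_i-X_j|$ and study
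$$M_n(\alpha)=\sup_{X\in\mathcal C^n}\E R^\alpha,\qquad M_n(\alpha,p)=\sup_{X\in\mathcal C^n_p}\E R^\alpha .$$
Choosing between $X$ and $1-X$ by a fair coin shown to all the experts, one sees that $M_n(\alpha)=M_n(\alpha,\frac12)$.

It was proved in \cite{ABST, Cth} that $M_2(\alpha)=2^{-\alpha}$ for $\alpha\le2$. Our starting point is the following result, which Cichomski and Os\k{e}kowski \cite{CO} derived from their analysis of extremal coherent measures.

\begin{thm}[\cite{CO}]\label{old1}
We have $\lim_{\alpha\to\infty}\alpha M_2(\alpha)=2/e$.
\end{thm}

The function $M_2$ has since been identified. For $\alpha\ge2$ put
\begin{equation}\label{defB}
B(\alpha)=\max_{1/2\le s\le1}\ s^\alpha\,\frac{2(1-s)}{2-s}.
\end{equation}
The maximum is attained at the single point $\delta=\delta_\alpha$ given by
\begin{equation}\label{defdelta}
\alpha=\frac{\delta}{(1-\delta)(2-\delta)},\qquad\text{that is,}\qquad \delta=\frac{3\alpha+1-\sqrt{\alpha^2+6\alpha+1}}{2\alpha}.
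\end{equation}
This point exceeds $\frac23$ and increases with $\alpha$. The function $2^\alpha B(\alpha)$ is continuous and strictly increasing, and its values at $2$ and $\frac{12}5$ are $0.907\ldots$ and $1.058\ldots$ Hence it equals $1$ at exactly one point $\alpha_0\in(2,\frac{12}5)$; numerically, $\alpha_0=2.2575\ldots$ The first half of the next statement is due to Arieli, Babichenko and Sandomirskiy, and the second to Kravchenko.

\begin{thm}[\cite{ABS, K}]\label{old2}
We have $M_2(\alpha)=2^{-\alpha}$ for $\alpha\le\alpha_0$, and $M_2(\alpha)=B(\alpha)$ for $\alpha\ge\alpha_0$.
\end{thm}

Less is known for larger groups of experts. By \cite{EJP},
\begin{equation}\label{first}
M_3(1)=2-\sqrt2,\qquad M_4(1)=\frac72-2\sqrt2,\qquad M_n(1)=\frac{n-2}{n-1}\quad(n\ge5),
\end{equation}
and for $n\ge5$ Jensen's inequality extends this to $\alpha<1$. There is also the sharp tail bound $\PP(R\ge s)\le\min\{1,n(1-s)/(2-s)\}$ for $s>\frac12$, proved in \cite{BPal} for $n=2$ and in \cite{CO2} in general. Integrating it does not give sharp moment bounds: for large $\alpha$ it loses a factor of $e$.

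Our main result determines $M_n(\alpha)$ for all values of both parameters. Let
$$\gamma_n=\frac{(n-1)(n-2)}{n}.$$
Since $\gamma_4=\frac32<\alpha_0<\frac{12}5=\gamma_5$, the three cases below are exhaustive.

\begin{thm}\label{main}
Let $n\ge2$ and $\alpha>0$.

\smallskip
\noindent{\rm(i)} If $n\le4$ and $\alpha\le\alpha_0$, then
$$M_n(\alpha)=2^{-\alpha}+(n-2)\max_{1/2\le s\le1}\frac{1-s}{s}\big(s^\alpha-2^{-\alpha}\big).$$
{\rm(ii)} If $n\ge5$ and $\alpha\le\gamma_n$, then
$$M_n(\alpha)=\Big(\frac{n-2}{n-1}\Big)^{\alpha}.$$
{\rm(iii)} If $\alpha\ge\max\{\alpha_0,\gamma_n\}$, then
$$M_n(\alpha)=\frac n2\,B(\alpha)=n\,\delta^\alpha\,\frac{1-\delta}{2-\delta}.$$
\end{thm}

This contains Theorems \ref{old1} and \ref{old2} as well as \eqref{first}, and the proof uses none of them. Our second result concerns an arbitrary prior. The moment bounds of \cite{ABS, K} are stated for $p=\frac12$, and to our knowledge the next theorem is new even for $n=2$.

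\begin{thm}\label{prior}
For $n\ge2$, $\alpha\ge3$ and $p\in(0,1)$, we have
\begin{equation}\label{priorformula}
M_n(\alpha,p)=\max_{\substack{0\le u\le p\\ 0\le v\le1-p}}\left[u\Big(\frac{n(1-p)-2v}{n(1-p)-2v+u}\Big)^{\alpha}+v\Big(\frac{np-2u}{np-2u+v}\Big)^{\alpha}\right],
\end{equation}
where a summand with zero denominator is read as $0$.
\end{thm}

The answer often has a closed form. With $\delta$ as in \eqref{defdelta}, set
$$\omega=\frac{\delta}{1-\delta},\qquad p_n(\alpha)=\frac{n\omega}{(\omega+2)(\omega+n-2)}.$$

\begin{cor}\label{cor}
Let $n\ge 2$, $p\in(0,1)$ and $q=\min\{p,1-p\}$.

\smallskip
\noindent{\rm(i)} If $\alpha\ge\alpha_0$ and $q\ge p_n(\alpha)$, then $M_n(\alpha,p)=\frac n2B(\alpha)$.

\smallskip
\noindent{\rm(ii)} If $\alpha\ge3$ and $q\le p_2(\alpha)$, then $M_2(\alpha,p)=q\big(\frac{2-2q}{2-q}\big)^\alpha$.

\smallskip
\noindent{\rm(iii)} We have $\lim_{\alpha\to\infty}\alpha M_n(\alpha,p)=\lim_{\alpha\to\infty}\alpha M_n(\alpha)=n/e$.
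\end{cor}

We do not determine $M_n(\alpha,p)$ for all priors when $\alpha<3$.

Our upper bounds come from linear programming duality, a method developed for this circle of problems in \cite{ABS} and \cite{K}. The additional observation is that a \emph{nonnegative} dual solution for two experts gives a bound for every $n$. The work then lies in constructing enough such solutions. Section 2 sets up this scheme and describes the extremal vectors. In Section 3 we build a two-parameter family of dual solutions for $\alpha\ge3$ and deduce Theorem \ref{prior}. Section 4 treats $\alpha\le3$ and closes with the proofs of Theorem \ref{main} and Corollary \ref{cor}.

\section{Coherent vectors, Certificates}

We first describe the objects which will produce all the upper bounds.

\begin{defi}
Fix $\alpha>0$. A pair of bounded Borel functions $w_1,w_0:[0,1]\to[0,\infty)$ is a \emph{certificate} with parameters $(\lambda_1,\lambda_0,a,b)\in\mathbb R^4$ if, for all $x,y\in[0,1]$,
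\begin{align}
|x-y|^\alpha&\le\lambda_j+w_j(x)+w_j(y),\qquad j=0,1,\label{D1}\\
xw_1(x)+(1-x)w_0(x)&\le ax+b(1-x).\label{D2}
\end{align}
\end{defi}

The next statement is a form of weak duality; compare \cite[Proposition 1]{ABS}.

\begin{prop}\label{weak}
If there is a certificate with parameters $(\lambda_1,\lambda_0,a,b)$, then for all $n\ge2$ and $p\in[0,1]$,
$$M_n(\alpha,p)\le p(\lambda_1+na)+(1-p)(\lambda_0+nb).$$
\end{prop}

\begin{proof}
Let $X\in\mathcal C^n_p$. Apply \eqref{D1} to two coordinates, with distinct indices, which realise the spread. As $w_0,w_1\ge0$, we get
$$R^\alpha\le\lambda_1\mathbf 1_E+\lambda_0\mathbf 1_{E^c}+\sum_{i=1}^n\big(w_1(X_i)\mathbf 1_E+w_0(X_i)\mathbf 1_{E^c}\big).$$
Given $\mathcal G_i$, the $i$-th summand has conditional mean $X_iw_1(X_i)+(1-X_i)w_0(X_i)$. By \eqref{D2}, its expectation is at most $ap+b(1-p)$.
\end{proof}

For the lower bounds we use a symmetrised version of the known description of coherence through marginals; see \cite[Theorem 1]{ABS} and \cite{CO}.

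\begin{prop}\label{sym}
Let $(Z,Y_1,\dots,Y_n)$ take finitely many values in $\{0,1\}\times[0,1]^n$, and put
$$\mu(x)=\sum_{i=1}^n\PP(Z=1,Y_i=x),\qquad \nu(x)=\sum_{i=1}^n\PP(Z=0,Y_i=x).$$
Suppose that $(1-x)\mu(x)=x\nu(x)$ for all $x$. If $\pi$ is an independent uniform permutation, then $X=(Y_{\pi(1)},\dots,Y_{\pi(n)})$ is coherent with $E=\{Z=1\}$.
\end{prop}

\begin{proof}
We have $\PP(E,X_i=x)=\mu(x)/n$ and $\PP(E^c,X_i=x)=\nu(x)/n$, so $\PP(E|X_i)=X_i$.
\end{proof}

The hypothesis is linear in $(\mu,\nu)$. In the examples below it can therefore be checked separately for each symbol, even if two symbols happen to have the same value.

\begin{exe}\label{ex1}
Take $u\in[0,p]$ and $v\in[0,1-p]$, and choose $\eps,\eta\in[0,1]$ with
\begin{equation}\label{balance}
(1-\eps)u=\eps\big(n(1-p)-2v\big),\qquad(1-\eta)v=\eta\,(np-2u).
\end{equation}
Consider the distribution
$$\begin{array}{c|l|l}
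Z&(Y_1,\dots,Y_n)&\text{probability}\\ \hline
1&(1,\ \eps,\ 1-\eta,\dots,1-\eta)&u\\
1&(1-\eta,\dots,1-\eta)&p-u\\
0&(0,\ 1-\eta,\ \eps,\dots,\eps)&v\\
0&(\eps,\dots,\eps)&1-p-v
\end{array}$$
The symbol $\eps$ has $\mu$-mass $u$ and $\nu$-mass $n(1-p)-2v$, while $1-\eta$ has $\mu$-mass $np-2u$ and $\nu$-mass $v$. Thus Proposition \ref{sym} applies and gives
\begin{equation}\label{low1}
M_n(\alpha,p)\ge u(1-\eps)^\alpha+v(1-\eta)^\alpha .
\end{equation}
By \eqref{balance}, the right-hand side is the expression in brackets in \eqref{priorformula}. For $p=\frac12$ and $u=v$ this is, up to symmetrisation, the extremal vector of \cite{CO2}.
\end{exe}

\begin{exe}\label{ex2}
Let $\max\{\frac12,\frac{n-2}{n-1}\}\le s\le1$, so that $\theta=(n-2)(1-s)/s$ lies in $[0,1]$. Let $\PP(Z=1)=\frac12$. Given $Z=1$, let $Y$ equal $(1,1-s,s,\dots,s)$ with probability $\theta$, and $(1,\frac12,s,\dots,s)$ otherwise. Given $Z=0$, use the images of these vectors under $x\mapsto1-x$, with the same probabilities. The symbol $s$ has $\mu$-mass $(n-2)/2$ and $\nu$-mass $\theta/2$. For $1-s$ these masses are interchanged, and for $\frac12$ the two masses agree. By Proposition \ref{sym},
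\begin{equation}\label{low2}
M_n(\alpha)\ge\theta s^\alpha+(1-\theta)2^{-\alpha}=2^{-\alpha}+(n-2)\frac{1-s}s\big(s^\alpha-2^{-\alpha}\big).
\end{equation}
For $\alpha=1$, extremal vectors were first found in \cite{EJP}.
\end{exe}

The parameters of our certificates will be expressed through the function
\begin{equation}\label{defg}
g(K)=\max_{1/2\le y\le1}\frac{1-y}{y}\,(y^\alpha-K),\qquad K\in\mathbb R,
\end{equation}
which is nonnegative, nonincreasing and convex. For the rest of this section assume that $\alpha>2$, and put
$$k(\eps)=(1-\eps)^\alpha(1-\alpha\eps).$$
On $[0,1/\alpha]$ this function decreases from $1$ to $0$ and has negative derivative; on $(1/\alpha,1)$ it is negative. The expression maximised in \eqref{defg} has derivative $(K-k(1-y))/y^2$. So for $K\ge0$ it has a unique maximiser $y=1-\eps$, where $\eps\in(0,1/\alpha]$ solves $k(\eps)=K$ if $K<1$, and $\eps=0$ if $K\ge1$. By uniqueness, $g$ is differentiable at every $K\ge0$, and
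\begin{equation}\label{gformula}
g(K)=\alpha\eps^2(1-\eps)^{\alpha-1},\qquad g'(K)=-\frac{\eps}{1-\eps}.
\end{equation}
The inequality $2\frac{1-y}{y}(y^\alpha-K)\le K$ is a rearrangement of $y^\alpha\frac{2(1-y)}{2-y}\le K$. Consequently,
\begin{equation}\label{fixed}
2g(B(\alpha))=B(\alpha)\qquad\text{and}\qquad k(1-\delta)=B(\alpha).
\end{equation}

Both constructions will rely on the following property of the deficit in \eqref{defg}.

\begin{prop}\label{desc}
Let $\alpha>2$, $\eps\in(0,1/\alpha)$, $K=k(\eps)$ and $s=1-\eps$. For $y>0$ put
$$V_K(y)=g(K)-\frac{1-y}{y}(y^\alpha-K),\qquad N(y)=\alpha V_K(y)-(y-s)V_K'(y).$$
Then $V_K(y)/|y-s|^\alpha$ is nonincreasing on $(s,1]$, and in particular
\begin{equation}\label{Vlow}
V_K(y)\ge g(K)\Big(\frac{y-s}{\eps}\Big)^\alpha,\qquad s\le y\le1.
\end{equation}
If $m\in(0,s)$ and $N(m)\ge0$, then the same ratio is nondecreasing on $[m,s)$.
\end{prop}

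\begin{proof}
We use Descartes' rule of signs for real exponents \cite{J}: a sum $\sum_i c_iy^{e_i}$ with $e_1<e_2<\dots$ has no more positive zeros, counted with multiplicity, than the sequence $(c_i)$ has changes of sign. Here
$$N(y)=-sKy^{-2}+(\alpha+1)Ky^{-1}+\alpha(g(K)-K)-(\alpha-1)s\,y^{\alpha-2}+(\alpha s-1)y^{\alpha-1}.$$
There are three changes of sign, whatever the constant term is. Since $V_K(s)=V_K'(s)=0$, we have $N(s)=N'(s)=0$ and
$$N''(s)=(\alpha-2)V_K''(s)=-(\alpha-2)k'(\eps)/s^2>0.$$
As $N(0+)=-\infty$, there is a third zero $y_*\in(0,s)$, and there are no others. Hence $N<0$ on $(0,y_*)$ and $N\ge0$ on $[y_*,\infty)$. The monotonicity claims follow from
$$\frac{d}{dy}\,\frac{V_K(y)}{|y-s|^\alpha}=-\frac{N(y)}{(y-s)|y-s|^\alpha},$$
and \eqref{Vlow} holds because $V_K(1)=g(K)$.
\end{proof}

\section{Large exponents with a prescribed prior}

Throughout this section $\alpha\ge3$. Its central result is the following.

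\begin{prop}\label{cert1}
Let $K_0,K_1\in(0,1)$ and put
$$a=g(K_0),\qquad b=g(K_1),\qquad\lambda_1=K_1-2a,\qquad\lambda_0=K_0-2b.$$
If $\lambda_0,\lambda_1\ge0$, then there is a certificate with parameters $(\lambda_1,\lambda_0,a,b)$.
\end{prop}

The functions will be glued from powers in such a way that \eqref{D1} follows from convexity. Near the endpoints of $[0,1]$, condition \eqref{D2} will reduce to \eqref{Vlow}. In between, we bound its two terms by cubic polynomials whose sum is exactly the right-hand side.

\begin{proof}
Choose $\eps,\eta\in(0,1/\alpha)$ with $k(\eps)=K_1$ and $k(\eta)=K_0$, and define $\rho>0$ by
$$\rho^{\alpha-1}=a/\eta=\alpha\eta(1-\eta)^{\alpha-1}.$$
Bernoulli's inequality gives $\alpha(1-\eta)^{\alpha-1}>1$, and $\alpha\eta(1-\eta)^{\alpha-1}$ is largest at $\eta=1/\alpha$. Therefore
\begin{equation}\label{rho}
a>\eta^2\qquad\text{and}\qquad\eta<\rho\le1-1/\alpha<1-\eps.
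\end{equation}
With $\theta=\eta/\rho$, so that $\theta^{1-\alpha}=a/\eta^\alpha$, set
$$W(r)=\begin{cases}
\theta^{1-\alpha}(\eta-r)^\alpha&\text{if }0\le r\le\eta,\\
(1-\theta)^{1-\alpha}(r-\eta)^\alpha&\text{if }\eta\le r\le\rho,\\
r^\alpha-a&\text{if }\rho\le r\le1.
\end{cases}$$
This function is of class $C^1$: at $r=\rho$ both formulas have value $\rho^\alpha-a$ and slope $\alpha\rho^{\alpha-1}$. Define
$$w_1(1-r)=\begin{cases}W(r)&\text{if }r\le\eta,\\ (W(r)-\lambda_1)_+&\text{if }r\ge\eta.\end{cases}$$
Let $\tilde w_1$ be obtained in the same way with $K_0$ and $K_1$ interchanged, and put $w_0(x)=\tilde w_1(1-x)$. Every statement about $w_1$ then has a mirror image for $w_0$. Note that $w_0(x)=b(1-x/\eps)^\alpha$ for $x\le\eps$. We write $\ell(x)=ax+b(1-x)$.

\medskip
1. \emph{The condition \eqref{D1}.} We claim that
\begin{equation}\label{pair}
(r-r')^\alpha\le W(r')+W(r)\qquad\text{for }0\le r'\le\eta\le r\le1.
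\end{equation}
For $r\le\rho$ this is the convexity of $t\mapsto t^\alpha$, applied to
$$r-r'=\theta\cdot\frac{\eta-r'}{\theta}+(1-\theta)\cdot\frac{r-\eta}{1-\theta}.$$
It persists for $r>\rho$, because $r^\alpha-(r-r')^\alpha$ is nondecreasing in $r$. This gives \eqref{D1} for $w_1$ when the two points are separated by $1-\eta$. Moreover, \eqref{pair} implies $|r-\eta|^\alpha\le W(r)\le\lambda_1+w_1(1-r)$ for all $r$. If the two points lie on the same side of $1-\eta$, we apply this bound to the one farther from $1-\eta$.

\medskip
2. \emph{The condition \eqref{D2} outside $(\eps,1-\eta)$.} By \eqref{rho} and $K_1<(1-\eps)^\alpha$, we have $w_1(x)=(1-x)^\alpha-K_1+a>0$ on $[0,\eps]$ and slightly to the right of $\eps$. For such $x$,
\begin{equation}\label{tang}
\ell(x)-xw_1(x)=(1-x)V_{K_1}(1-x).
\end{equation}
For $x\le\eps$, the estimate \eqref{Vlow} reads $V_{K_1}(1-x)\ge w_0(x)$, so \eqref{D2} holds on $[0,\eps]$. By symmetry it holds on $[1-\eta,1]$. We also see from \eqref{tang} that $\ell$ is the tangent to $x\mapsto xw_1(x)$ at $x=\eps$.

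\medskip
3. \emph{A concavity property.} The set $I=\{r\in(\eta,1]:W(r)>\lambda_1\}$ is an interval with $1-\eps$ in its interior. We show that the $C^1$ function
$$f(r)=\log\frac{W(r)-\lambda_1}{(r-\eta)^2},\qquad r\in I,$$
is concave, and that $f'(1-\eps)\ge0$. If $r<\rho$, then with $\sigma=\lambda_1/W(r)\in[0,1)$,
$$(r-\eta)^2f''(r)=2-\frac{\alpha(1+(\alpha-1)\sigma)}{(1-\sigma)^2}<0.$$
If $r>\rho$, put $\sigma=(a+\lambda_1)/r^\alpha$ and $\tau=\eta/r$. By \eqref{rho} we have $\tau^2\le\sigma<1$. Since $\alpha\ge3$,
$$r^2f''(r)=\frac2{(1-\tau)^2}-\frac{\alpha(1+(\alpha-1)\sigma)}{(1-\sigma)^2}\le\frac{2(1+\tau)^2-3(1+2\tau^2)}{(1-\tau^2)^2}=-\frac{(1-2\tau)^2}{(1-\tau^2)^2},$$
and the concavity follows. In the same range,
$$rf'(r)=\frac{\alpha}{1-\sigma}-\frac2{1-\tau}\ge\frac{1-2\tau}{1-\tau^2}.$$
At $r=1-\eps$ we have $\tau\le\frac12$, because $\eps,\eta\le\frac13$. Thus $f'(1-\eps)\ge0$.

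\medskip
4. \emph{The condition \eqref{D2} on $[\eps,1-\eta]$.} Write $x=\eps+Lt$, where $L=1-\eps-\eta$ and $t\in[0,1]$. Put
$$\ell_0=\ell(\eps),\qquad\ell_1=\ell(1-\eta),\qquad\kappa=L/\eps,\qquad\beta=Lf'(1-\eps)\ge0.$$
Bounding $f$ by its tangent at $1-\eps$, we get $w_1(x)\le w_1(\eps)(1-t)^2e^{-\beta t}$. This is also true when $1-x\notin I$, since then $w_1(x)=0$. As $x=\eps(1+\kappa t)$ and $\eps w_1(\eps)=\ell_0$, it follows that
$$xw_1(x)\le\ell_0(1-t)^2(1+\kappa t)e^{-\beta t}.$$
By the choice of $\beta$, the two sides have the same $t$-derivative at $t=0$. By step 2, this derivative equals $\ell_1-\ell_0$. Hence the number $\kappa'=\kappa-\beta$ equals $1+\ell_1/\ell_0$, and $0<\kappa'\le\kappa$. The function $(1+z)e^{-z}$ decreases on $[0,\infty)$, so $(1+\kappa t)e^{-\beta t}\le1+\kappa't$. We have obtained the first of the bounds
\begin{align*}
xw_1(x)&\le(1-t)^2\big(\ell_0+(\ell_0+\ell_1)t\big),\\
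(1-x)w_0(x)&\le t^2\big(\ell_1+(\ell_0+\ell_1)(1-t)\big),
\end{align*}
and the second is its mirror image. The right-hand sides add up to $(1-t)\ell_0+t\ell_1=\ell(x)$.
\end{proof}

We now show that the best of these certificates matches Example \ref{ex1}.

\begin{proof}[Proof of Theorem \ref{prior}]
In view of \eqref{low1}, it suffices to find one admissible pair $(u,v)$ for which the reverse inequality holds. Consider the problem of minimising the convex function
\begin{equation}\label{defJ}
J(K_0,K_1)=p\big(K_1+(n-2)g(K_0)\big)+(1-p)\big(K_0+(n-2)g(K_1)\big)
\end{equation}
on $\mathbb R^2$ under the convex constraints
\begin{equation}\label{constr}
2g(K_0)\le K_1,\qquad2g(K_1)\le K_0.
\end{equation}
By Propositions \ref{weak} and \ref{cert1},
\begin{equation}\label{MJ}
M_n(\alpha,p)\le J(K_0,K_1)\qquad\text{whenever $K_0,K_1\in(0,1)$ satisfy \eqref{constr}.}
\end{equation}
The feasible set is closed and lies in $[0,\infty)^2$, and $J\ge pK_1+(1-p)K_0$. Both constraints are strict at $(1,1)$. So there is a minimiser $(K_0,K_1)$, and it satisfies the Karush--Kuhn--Tucker conditions. Let $\xi_1,\xi_0\ge0$ be the multipliers of the first and the second constraint. Let $1-\eps$ and $1-\eta$ be the maximisers in \eqref{defg} for $K_1$ and $K_0$. By \eqref{gformula}, the conditions read
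\begin{align*}
p-\xi_1&=\frac{\eps}{1-\eps}\big((n-2)(1-p)+2\xi_0\big),&\xi_1\big(K_1-2g(K_0)\big)&=0,\\
1-p-\xi_0&=\frac{\eta}{1-\eta}\big((n-2)p+2\xi_1\big),&\xi_0\big(K_0-2g(K_1)\big)&=0.
\end{align*}
Put $u=p-\xi_1$ and $v=1-p-\xi_0$. The equations on the left show that $u\in[0,p]$, $v\in[0,1-p]$ and that \eqref{balance} holds.

If $K_1\ge1$, then $\eps=0$ and $\xi_1=p>0$, so $K_1=2g(K_0)\le2g(0)\le\frac12$, a contradiction. Thus $K_1<1$, and likewise $K_0<1$. Then $g(K_0),g(K_1)>0$, so $K_0,K_1>0$ by \eqref{constr}, and \eqref{MJ} applies. The equations on the right allow us to write
$$J(K_0,K_1)=\big[uK_1+(n(1-p)-2v)\,g(K_1)\big]+\big[vK_0+(np-2u)\,g(K_0)\big].$$
Since $g(K_1)=\frac{\eps}{1-\eps}((1-\eps)^\alpha-K_1)$, the first bracket equals $u(1-\eps)^\alpha$ by \eqref{balance}. Similarly, the second equals $v(1-\eta)^\alpha$. Hence \eqref{low1} is an equality for this pair $(u,v)$.
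\end{proof}

\section{Small exponents and the exact estimate}

For $\alpha\le3$ a single symmetric certificate will be enough. Put
$$K=\begin{cases}2^{-\alpha}&\text{if }0<\alpha\le\alpha_0,\\ B(\alpha)&\text{if }\alpha_0\le\alpha\le3,\end{cases}\qquad c=g(K),\qquad m=K^{1/\alpha}\in[\tfrac12,1).$$
Let $G(y)=\frac{1-y}{y}(y^\alpha-K)$ for $y\in[m,1]$ and $G(y)=0$ for $y\in[0,m]$, and define
$$w(x)=c+\big((1-x)^\alpha-K\big)_+-G(x).$$
For $\alpha\le\alpha_0$ this is essentially the dual solution used for two experts in \cite{ABS}, shifted so that its minimum is zero.

\begin{prop}\label{cert2}
For $0<\alpha\le3$, the functions $w_1(x)=w(x)$ and $w_0(x)=w(1-x)$ form a certificate with parameters $(K-2c,K-2c,c,c)$.
\end{prop}

\begin{proof}
We have $w\ge0$ because $G\le c$, and direct substitution gives $xw(x)+(1-x)w(1-x)=c$. For \eqref{D1} it suffices to show that
\begin{equation}\label{goal}
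(y-x)^\alpha+G(x)+G(y)\le\max\{K,(1-x)^\alpha\},\qquad0\le x\le y\le1.
\end{equation}
This is trivial for $y\le m$. For $y\ge m$ we will prove that
\begin{align}
(y-x)^\alpha+G(y)&\le(1-x)^\alpha&&\text{if }0\le x\le1-m,\label{A}\\
(y-x)^\alpha+G(x)+G(y)&\le K&&\text{if }m\le x\le y.\label{Bb}
\end{align}
In the remaining range $1-m\le x\le m$ we have $G(x)=0$, so \eqref{A} at the point $1-m$ shows that the left-hand side of \eqref{goal} is at most $K$. In particular, \eqref{A} implies \eqref{Bb} for $x=m$.

\medskip
\textbf{Case I:} $\alpha_0\le\alpha\le3$. We proceed in three steps.

\smallskip
1$^\circ$ \emph{Proof of \eqref{A}.} First we check that
\begin{equation}\label{slope}
K+\alpha K^{1-1/\alpha}\ge1.
\end{equation}
The left-hand side increases with $K$. For $\alpha\le\frac52$ we use $K\ge2^{-\alpha}$ and the bound $2^\alpha\le1+2\alpha$, which holds at the endpoints of $[2,\frac52]$ and hence on the whole interval. For $\alpha\ge\frac52$, taking $s=\frac34$ in \eqref{defB} gives $K\ge\frac{27}{160}>\frac16$. It remains to note that $\alpha6^{1/\alpha}$ increases in this range and that $\frac52\cdot6^{2/5}>5$.

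Now let $z=1-x\ge m\ge\frac12$ and $t=1-y$. The function $r\mapsto r^{\alpha-1}$ is convex and $z-t/2\ge zy$. Therefore, by \eqref{slope},
$$z^\alpha-(z-t)^\alpha\ge\alpha t\Big(z-\frac t2\Big)^{\alpha-1}\ge\alpha m^{\alpha-1}\,ty^{\alpha-1}\ge(1-K)\,ty^{\alpha-1}\ge G(y).$$

\smallskip
2$^\circ$ \emph{Proof of \eqref{Bb} for $y=1$.} Here the inequality is equivalent to $x(1-x)^\alpha+(1-x)x^\alpha\le K$, and we may assume that $x<1$. The function
$$\gamma\mapsto x(2-2x)^\gamma+(1-x)(2x)^\gamma$$
is convex. It equals $1$ at $\gamma=0$, and $1-(2x-1)^4$ at $\gamma=3$. So it is at most $1$ at $\gamma=\alpha$, and the claim follows from $K\ge2^{-\alpha}$.

\smallskip
3$^\circ$ \emph{Proof of \eqref{Bb} in general.} By \eqref{fixed} we have $K=2c$, and Proposition \ref{desc} applies with $s=\delta$. Note that $(m/\delta)^\alpha=2(1-\delta)/(2-\delta)$, so $m<\delta$. Since $V_K=c-G$ on $[m,1]$, the inequality \eqref{Bb} becomes
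\begin{equation}\label{VV}
(y-x)^\alpha\le V_K(x)+V_K(y).
\end{equation}
We claim that $m\ge\frac23\delta$. This is clear if $\delta\le\frac34$. Otherwise, by \eqref{defdelta},
$$\alpha\Big(\frac m\delta\Big)^\alpha=\frac{2\delta}{(2-\delta)^2}\ge\frac{24}{25}>\frac1{e\log(3/2)}\ge\alpha\Big(\frac23\Big)^\alpha .$$
Using the claim and $1-m\le m$, we obtain
$$N(m)=\alpha K\Big(\frac12-\frac{\delta-m}{m}\cdot\frac{1-m}{m}\Big)\ge0.$$
Hence, on each side of $\delta$ within $[m,1]$, the ratio $V_K(y)/|y-\delta|^\alpha$ does not increase as $y$ moves away from $\delta$.

For $x=y$, the inequality \eqref{VV} follows from $V_K\ge0$. For $x<y$, let $t\ge1$ be the largest number for which $x'=\delta+t(x-\delta)$ and $y'=\delta+t(y-\delta)$ both lie in $[m,1]$. Then $x'=m$ or $y'=1$, so \eqref{VV} holds for $(x',y')$ by 1$^\circ$ or 2$^\circ$. Thus
$$V_K(x)+V_K(y)\ge t^{-\alpha}\big(V_K(x')+V_K(y')\big)\ge t^{-\alpha}(y'-x')^\alpha=(y-x)^\alpha.$$

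\medskip
\textbf{Case II:} $0<\alpha<\alpha_0$. Now $m=\frac12$. For $\frac12\le x<y\le1$, the function
$$H(\gamma)=(2y-2x)^\gamma+\frac{1-x}{x}\big((2x)^\gamma-1\big)+\frac{1-y}{y}\big((2y)^\gamma-1\big)$$
is convex and $H(0)=1$. By Case I we have $H(\alpha_0)\le1$. Hence $H(\alpha)\le1$, which is \eqref{Bb}; the case $x=y$ follows by continuity.

If $\alpha\ge1$, then $(1-x)^\alpha-(y-x)^\alpha$ is nonincreasing in $x$. So \eqref{A} reduces to the case $x=\frac12$, where it coincides with \eqref{Bb}. If $\alpha<1$, concavity gives
$$(1-x)^\alpha-(y-x)^\alpha\ge\alpha(1-y)\qquad\text{and}\qquad y^\alpha-2^{-\alpha}\le\alpha2^{-\alpha}(2y-1)\le\alpha y.$$
The second bound means that $G(y)\le\alpha(1-y)$, and \eqref{A} follows.
\end{proof}

All the ingredients of the main theorem are now in place.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Lower bounds.} In part (i) we use \eqref{low2}. For $n\le3$ every $s\in[\frac12,1]$ is allowed there. For $n=4$ we need $s\ge\frac23$, but this does not affect the maximum. Indeed, on $[\frac12,\frac23]$ the function $h(s)=\frac{1-s}s(s^\alpha-2^{-\alpha})$ satisfies
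$$s^{2-\alpha}h'(s)=\alpha(1-s)-1+(2s)^{-\alpha}\ge\alpha\big(1-s-\log(2s)\big)>0.$$
In part (ii) we take $s=\frac{n-2}{n-1}$ in \eqref{low2}, so that $\theta=1$. In part (iii), the condition $\alpha\ge\gamma_n$ is equivalent to $\delta\ge\frac{n-2}{n-1}$, by \eqref{defdelta}. We may therefore apply \eqref{low1} with
$$p=\frac12,\qquad\eps=\eta=1-\delta,\qquad u=v=\frac{n(1-\delta)}{2(2-\delta)}\le\frac12.$$

\emph{Upper bounds.} Propositions \ref{weak} and \ref{cert2} give $M_n(\alpha)\le K+(n-2)g(K)$ for $\alpha\le3$, which settles (i). Together with \eqref{fixed}, this also shows that
\begin{equation}\label{nB}
M_n(\alpha)\le\frac n2B(\alpha)\qquad\text{for all }n\ge2
\end{equation}
when $\alpha_0\le\alpha\le3$. For $\alpha\ge3$ we obtain \eqref{nB} from \eqref{MJ} with $K_0=K_1=B(\alpha)$. This settles (iii). Finally, let $n\ge5$ and $\alpha\le\gamma_n$. Then $\gamma_n>\alpha_0$ and $\delta_{\gamma_n}=\frac{n-2}{n-1}$, so Jensen's inequality and \eqref{nB} yield
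$$(\E R^\alpha)^{1/\alpha}\le(\E R^{\gamma_n})^{1/\gamma_n}\le\frac{n-2}{n-1}.$$
This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The upper bound is \eqref{nB}. For the lower bound take $\eps=\eta=1-\delta$ and recall that $\omega>2$. The system \eqref{balance} has the solution
$$u=\frac{n(\omega-(\omega+2)p)}{\omega^2-4},\qquad v=\frac{n(\omega-(\omega+2)(1-p))}{\omega^2-4}.$$
The requirements $u\le p$ and $v\le1-p$ amount to $q\ge p_n(\alpha)$. Since $p_n(\alpha)\ge2/(\omega+2)$, we also have $u,v\ge0$. Now \eqref{low1} gives the lower bound $(u+v)\delta^\alpha=n\delta^\alpha/(\omega+2)=\frac n2B(\alpha)$.

\smallskip
(ii) Replacing $E$ by $E^c$ if necessary, we assume that $p=q$. The lower bound is \eqref{priorformula} with $u=p$ and $v=0$. For the upper bound put $\eps=p/(2-p)$; the assumption on $p$ means that $\eps\le1-\delta$. Write $B=B(\alpha)$, and let $K_1=k(\eps)\in[B,1)$ and $K_0=2g(K_1)\in(0,B]$. By \eqref{gformula} and $\alpha\ge3$, the function $2g$ is $1$-Lipschitz on $[0,\infty)$, and by \eqref{fixed} it fixes $B$. Hence
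$$2g(K_0)-B\le B-K_0\le K_1-B,$$
so \eqref{constr} holds. By \eqref{MJ},
$$M_2(\alpha,p)\le pK_1+2(1-p)\frac{\eps}{1-\eps}\big((1-\eps)^\alpha-K_1\big)=p(1-\eps)^\alpha=p\Big(\frac{2-2p}{2-p}\Big)^\alpha.$$

\smallskip
(iii) As $\alpha\to\infty$, the relation \eqref{defdelta} gives $\delta\to1$ and $\alpha(1-\delta)\to1$. Consequently $p_n(\alpha)\to0$ and $\alpha B(\alpha)\to2/e$. By (i) and \eqref{nB}, we have $M_n(\alpha,p)=M_n(\alpha)=\frac n2B(\alpha)$ for all sufficiently large $\alpha$, and the claim follows.
\end{proof}

\end{document}
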